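\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irrep}{Irrep}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator*{\E}{E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\title{Max-3-Lin over All Finite Groups\\ on One Factor Graph of Almost-Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhangale and Stankovi\'c showed that, for a fixed non-abelian group $G$ and a fixed $\eps>0$, the approximation thresholds $1/|G|$ and $1/|[G,G]|$ of Max-3-Lin are attained up to $\eps$ on a fixed family of factor graphs. Their graphs have size $n^{r}$, where $r$ grows with $|G|$ and $1/\eps$.

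We construct one explicit family of size $n^{1+o(1)}$ that attains both thresholds for all finite groups simultaneously, with an error that tends to zero. For constant error the size drops to $n\operatorname{polylog}n$. The error can be any power of $1/\log\log n$ at polynomial size, and $(\log n)^{-\Omega(1)}$ at size $n^{O(\log\log n)}$. The same graphs give optimal hardness when the right-hand sides are confined to an arbitrary subset of $G$, or, for satisfiable instances, to an arbitrary subset of a coset of $[G,G]$. We also show that on fixed factor graphs of degree $D$ both thresholds rise by $\Theta_G(1/\sqrt D)$. The soundness analysis is a short operator argument that needs neither smooth nor layered Label Cover.
\end{abstract}

\section{Introduction}

Linear equations in three variables are among the best understood constraint satisfaction problems. An instance of Max-3-Lin over a finite group $G$ is a list of equations $x_ix_jx_k=g$ with $g\in G$, and we seek an assignment that satisfies a large fraction of them. A random assignment satisfies a fraction $1/|G|$. Beating this by a constant is NP-hard even on almost satisfiable instances, as shown by H{\aa}stad~\cite{Has01} for abelian groups and by Engebretsen, Holmerin and Russell~\cite{EHR04} for all groups. On satisfiable instances one can solve the system modulo the commutator subgroup $[G,G]$ and pick random values in the resulting cosets. This achieves $1/|[G,G]|$, and Bhangale and Khot~\cite{BK} proved that it is optimal.

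The \emph{factor graph} of an instance records the ordered triple of variables in each equation and omits the right-hand sides. Feige and Jozeph~\cite{FJ12} asked how much hardness survives when this graph is known in advance and may be preprocessed.

\begin{definition}
Let $S\subseteq G$. A family of factor graphs $\cF_n$ is \emph{$(c,s)$-universal for $(G,S)$} if a deterministic algorithm, running in time polynomial in $n$ and $|\cF_n|$, maps each 3-CNF formula $\varphi$ of $n$ bits to right-hand sides in $S$ for $\cF_n$ with the following property. The optimum is at least $c$ if $\varphi$ is satisfiable, and at most $s$ otherwise. The algorithm may take advice that depends only on $n$. The family is \emph{explicit} if $\cF_n$ and the advice can be computed within the same time bound.
\end{definition}

Austrin, Brown-Cohen and H{\aa}stad~\cite{ABH} obtained optimal universal factor graphs for abelian groups. Bhangale and Stankovi\'c~\cite{BS21} gave $(1-\eps,1/|G|+\eps)$-universal and $(1,1/|[G,G]|+\eps)$-universal families for every non-abelian $G$ and constant $\eps>0$, with $S=G$. Each of their families is built for one group and one $\eps$. It has size $n^r$, where $r$ is the number of rounds of a smooth parallel repetition; in the satisfiable case $r$ is exponential in a power of $1/\eps$.

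We improve the size and the error, and remove the dependence of the graph on the group. Call a factor graph \emph{tripartite} if its variables form three classes and the $i$-th variable of every equation lies in the $i$-th class.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. Let $\eps$ and $N$ be one of the pairs
\begin{enumerate}
\item[(a)] $\eps\in(0,1)$ constant and $N=n(\log n)^{O_\eps(1)}$;
\item[(b)] $\eps=(\log\log n)^{-ck}$ and $N=n^{k+o(1)}$, for a fixed integer $k\ge1$;
\item[(c)] $\eps=(\log n)^{-c}$ and $N=n^{O(\log\log n)}$.
\end{enumerate}
There is an explicit family of tripartite factor graphs with at most $N$ equations such that, for all large $n$, every group $G$ of order at most $\min\{1/\eps,(\log\log n)^{1/3}\}$ and every nonempty $S\subseteq G$:
\begin{enumerate}
\item the family is $(1-\eps,\,1/|S|+\eps)$-universal for $(G,S)$;
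\item if $S$ lies in one coset of $[G,G]$, the family is $(1,\,1/|S|+\eps)$-universal for $(G,S)$.
\end{enumerate}
\end{theorem}

The choices $S=G$ and $S=[G,G]$ give the two theorems of~\cite{BS21}. Theorem~\ref{thm:main} goes further in four ways.
\begin{enumerate}
\item \emph{Size.} Suppose that 3-Sat with $\nu$ variables and $O(\nu)$ clauses needs circuits of size $2^{\Omega(\nu)}$. By (a), the gap problem at either threshold then needs circuits of size $2^{N/(\log N)^{O(1)}}$ on a fixed graph with $N$ equations. Exhaustive search takes time $2^{O(N)}$.
\item \emph{Error.} By (b), NP-hardness holds with error $(\log\log N)^{-C}$ for every constant $C$. We know of no earlier NP-hardness result with vanishing error for satisfiable equations over non-abelian groups, even on unrestricted factor graphs.
\item \emph{The group.} Each family in (b) and (c) serves every finite group, with both perfect and imperfect completeness.
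\item \emph{Right-hand sides.} The value $1/|S|$ is optimal for every $S$: assign the most frequent right-hand side to the first class and the identity to the other two. With $|S|=2$, the formula contributes only one bit to each equation.
\end{enumerate}

The \emph{degree} of a factor graph is the largest number of equations containing one variable. Call the graph \emph{simple} if no two equations have the same set of variables. Our second theorem determines the order of the best possible advantage at bounded degree.

\begin{theorem}\label{thm:degree}
Fix an integer $D\ge1$.
\begin{enumerate}
\item There is a family of simple factor graphs of degree at most $D$, with $n^{1+o(1)}$ equations, that for every fixed nontrivial finite group $G$ is both
\[
\Big(1-o(1),\ \tfrac1{|G|}+11\sqrt{\tfrac{\ln|G|}{D}}\Big)\text{-universal}
\quad\text{and}\quad
\Big(1,\ \tfrac1{|[G,G]|}+11\sqrt{\tfrac{\ln|G|}{D}}\Big)\text{-universal}
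\]
for $(G,G)$. It can be sampled in polynomial time with success probability $1-o(1)$.
\item For every nontrivial finite $G$ there are $c_G>0$, independent of $D$, and a randomized polynomial-time algorithm that satisfies an expected fraction at least $1/|G|+c_G/\sqrt D$ of any simple instance of degree at most $D$. If $G$ is non-abelian and the instance is satisfiable, it achieves $1/|[G,G]|+c_G/\sqrt D$.
\end{enumerate}
\end{theorem}

For $\mathbb Z_2$ and unrestricted factor graphs, the hardness is due to Trevisan~\cite{Tre01} and the algorithm to Barak et al.~\cite{BMO15}; we adapt their methods. Hardness at bounded degree over finite fields is treated in~\cite{KSE26}. Among other recent extensions of Max-3-Lin, Butti, Larrauri and \v Zivn\'y~\cite{BLZ25} handle almost satisfiable promise equations with constants from a subgroup, and Bhangale and Zhang~\cite{BZ26} study constraints that require a product to lie in a set. Neither paper fixes the factor graph.

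We do not obtain the optimal error. On simple instances, Theorem~\ref{thm:degree} gives an advantage $\Omega_G(N^{-1/2})$, and it is natural to ask for hardness with error $N^{-\Omega(1)}$. That remains open. Our tables have size exponential in $1/\eps$ or worse, so the present reduction cannot go below an inverse logarithm of $N$.

\subsection{Techniques}

In the usual reduction from Label Cover, two queries go to the long code of a vertex with a large alphabet, and one goes to a neighbor with a small alphabet. Without noise, the difficulty is that a high-dimensional representation of the large group can have low-dimensional constituents on the small one. The revised version of~\cite{BK} handles this with layered Label Cover.\footnote{As reported in~\cite{BZ26}, the revision repairs an error in the conference version. The arXiv version of~\cite{BS21} refers to the earlier argument for its high-dimensional terms. Our proof does not rely on either version.} There, the heavy representations of different layers occupy orthogonal subspaces unless they yield consistent labels, and orthogonal subspaces must share a bounded total mass.

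We use the same orthogonality principle, with a star in place of a chain of layers. For each vertex $u$ on the small side we introduce two tables indexed by joint labelings of \emph{all} neighbors of $u$. The third query goes to the table of one neighbor. Each neighbor defines a projection on a common Hilbert space, and all these projections commute with the group attached to $u$. This commutation gives the orthogonality directly. The reduction therefore needs no structural property of the game beyond bounded degree, and its soundness loss is polynomial. That lets us start from the short PCPs of Moshkovitz and Raz~\cite{MR10} and of Gur, Minzer, Weissenberg and Zheng~\cite{GMWZ25}, the latter building on~\cite{BMV24}. The quasi-linear multilayered PCPs of Karthik C.~S. and Minzer~\cite{KM26} may offer another route to (a) for unrestricted factor graphs.

The formula enters through \emph{pins}. The labels of $u$ are partitioned into fixed blocks, and the formula selects one block. The test multiplies a query by a random function that is constant on blocks, and uses its value on the selected block as the right-hand side. This is the idea of functional folding~\cite{ABH,BS21}, although none of our tables is folded. The pins must sit on the small side, and we move them there with the degree reduction and side exchange of~\cite{MR10,DH13}. Finally, the analysis does not depend on the order of the group that indexes the tables. We take that group to be a direct product of all small groups.

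\subsection{Organization}
Section~\ref{sec:prelim} collects the representation theory and defines the games from which we reduce. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:degree} proves Theorem~\ref{thm:degree}. Appendix~\ref{app:games} derives the starting games from known PCP constructions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representation Theory and Fourier Analysis}

All representations are unitary and finite-dimensional. We write $d_\rho$ for the dimension of $\rho$, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. The following facts are standard~\cite{Ser77}.

For a finite group $G$ and $g\in G$,
\begin{equation}\label{eq:delta}
\sum_{\rho\in\Irrep(G)}d_\rho^2=|G|,\qquad
\mathbf 1[g=1]=\frac1{|G|}\sum_{\rho\in\Irrep(G)}d_\rho\tr\rho(g).
\end{equation}
A one-dimensional representation is trivial on $[G,G]$. The average of an irreducible representation over a normal subgroup is the identity if the representation is trivial on that subgroup, and zero otherwise. The irreducible representations of $\Gamma^\Sigma$ are the tensor products $\beta=\bigotimes_{\ell\in\Sigma}\beta_\ell$ with $\beta_\ell\in\Irrep(\Gamma)$.

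Every representation is the orthogonal sum of its isotypic components, and the projections onto these components commute with it. If $H$ maps $\Gamma^\Sigma$ to unitary $d\times d$ matrices, put $\widehat H(\beta)=\E_y[H(y)\otimes\beta(y)]$. Parseval's identity, applied to each entry of $H$, gives
\begin{equation}\label{eq:parseval}
\sum_\beta d_\beta\|\widehat H(\beta)\|_{HS}^2=d.
\end{equation}

\subsection{Max-3-Lin and Pinned Games}

The three variables of an equation are distinct. Equations form a multiset, and $\Opt(I)$ is the largest fraction of them that an assignment satisfies.

A \emph{game} consists of a bipartite multigraph $(V,U,E)$ without isolated vertices, an alphabet $\Sigma$, and a relation $\Phi_e\subseteq\Sigma^2$ for each edge. We call $V$ the left side and $U$ the right side. A labeling $\sigma\colon V\cup U\to\Sigma$ satisfies $e=(v,u)$ if $(\sigma(v),\sigma(u))\in\Phi_e$. The value $\Val$ is the largest fraction of edges satisfied by a labeling. In a \emph{projection game}, each $\Phi_e$ is the graph of a partial map $\pi_e$ from left labels to right labels.

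\begin{definition}
A game $\Lambda$ is \emph{right-pinned} if each $u\in U$ comes with a map $p_u\colon\Sigma\to B$. For $b\in B^U$, the game $(\Lambda,b)$ is obtained by requiring in addition, on each edge $(v,u)$, that $p_u(\sigma(u))=b_u$. \emph{Left-pinned} games are defined symmetrically.
\end{definition}

We allow $p_u^{-1}(b_u)$ to be empty. By renaming the values of each $p_u$ and merging those it never takes, we can always assume $|B|\le|\Sigma|+1$.

\subsection{Star Games}

\begin{definition}
A \emph{star game of width $M$} is a right-pinned projection game $\Lambda$ with the following additional data. For each $u\in U$ there are a set $R_u$, a map $\kappa_u\colon R_u\to\Sigma$, and a map $\kappa_e\colon R_u\to\Sigma$ for each edge $e$ at $u$. They satisfy
\begin{equation}\label{eq:star}
\pi_e(\kappa_e(\lambda))=\kappa_u(\lambda)\qquad\text{for all }\lambda\in R_u,
\end{equation}
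and $|R_u|,|\Sigma|,|B|\le M$. We call $(\Lambda,b)$ \emph{solvable} if there are $\sigma\colon V\to\Sigma$ and $\lambda_u\in R_u$ such that every edge $e=(v,u)$ has
\[
\kappa_e(\lambda_u)=\sigma(v)\qquad\text{and}\qquad p_u(\kappa_u(\lambda_u))=b_u.
\]
\end{definition}

One should think of $R_u$ as the set of joint labelings of $u$ and its neighbors. A sequence of star games $\Lambda_n$ \emph{has error $\delta$} if each 3-CNF formula $\varphi$ of $n$ bits determines a vector $b$ such that $(\Lambda_n,b)$ is solvable when $\varphi$ is satisfiable, and $\Val(\Lambda_n,b)\le\delta$ otherwise. We also require that $\Lambda_n$ be computable from $n$, and $b$ from $\varphi$, in time polynomial in $n$ and the size of $\Lambda_n$.

\begin{proposition}\label{prop:games}
For all large $n$ there are star games with error $\delta$ and
\begin{enumerate}
\item[(i)] $n(\log n)^{O_\delta(1)}$ edges and width $O_\delta(1)$, for every constant $\delta>0$;
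\item[(ii)] $n^{1+o(1)}$ edges and width $\exp(\delta^{-O(1)})$, whenever $(\log\log n)^{-1/2}\le\delta\le1/2$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:games}. Star games also behave well under parallel repetition.

\begin{lemma}\label{lem:repeat}
Star games with $m$ edges, width $M$ and error $\delta$ yield star games with $m^k$ edges, width $M^k$ and error $(4\delta)^{k/4}$.
\end{lemma}
\begin{proof}
Take the $k$-fold product of every set and map, and of the vector $b$. Equation~\eqref{eq:star} and solvability hold coordinatewise. The game $(\Lambda,b)$ is a projection game, and the product with its pins is its $k$-fold parallel repetition. Dinur and Steurer~\cite{DS14} proved that this repetition of a projection game of value at most $\delta$ has value at most $(2\sqrt\delta/(1+\delta))^{k/2}\le(4\delta)^{k/4}$.
\end{proof}

\section{Hardness of Max-3-Lin with One Factor Graph for All Groups}\label{sec:main}

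Fix an integer $q\geq 2$ and a number $\eps\in(0,1)$ with $1/\eps$ an integer. A \emph{type} $j$ consists of a group $G_j$ on a set $\{1,\dots,q'\}$ with $q'\le q$, a nonempty subset $S_j\subseteq G_j$, and a mode, which is \emph{noisy} or \emph{exact}. In exact mode we require $S_j$ to lie in one coset of $[G_j,G_j]$. Taking products over all types, put
\[
\Gamma=\prod_jG_j,\qquad \mathbf S=\prod_jS_j,\qquad Z=\prod_{j\text{ noisy}}G_j\trianglelefteq\Gamma,\qquad \Delta=[\Gamma,\Gamma]\,Z.
\]
The set $\mathbf S$ lies in one coset of the normal subgroup $\Delta$. Counting multiplication tables gives $\log|\Gamma|\le2^{O(q^2\log q)}$. We write $\gamma_j$ for the $j$-th coordinate of $\gamma\in\Gamma$.

Let $\Lambda$ be a star game of width $M$. We introduce variables $g_u(z)$ and $f_u(x)$ for $u\in U$ and $z,x\in\Gamma^{R_u}$, and variables $h_v(y)$ for $v\in V$ and $y\in\Gamma^\Sigma$. For a type $j$ and a vector $b$, the instance $I(j,b)$ over $G_j$ is generated as follows.
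\begin{itemize}
\item Sample an edge $e=(v,u)$ uniformly.
\item Sample $x\in\Gamma^{R_u}$, $y\in\Gamma^\Sigma$ and $F\in\mathbf S^B$ uniformly.
\item Sample $\eta\in\Gamma^\Sigma$ with independent coordinates, each equal to $1$ with probability $1-\eps$ and uniform in $Z$ otherwise.
\item Set $z=x\cdot\big((y\eta)\circ\kappa_e\big)\cdot(F\circ p_u\circ\kappa_u)^{-1}$.
\item Output the equation $g_u(z)\,f_u(x)\,h_v(y)=F(b_u)_j$.
\end{itemize}
The left-hand side depends on neither $j$ nor $b$, so all these instances share one tripartite factor graph. The right-hand side lies in $S_j$. To obtain an unweighted instance, draw $x$ from $\Gamma^M$ and ignore the surplus coordinates, draw each coordinate of $\eta$ from a uniform seed in $\{1,\dots,1/\eps\}\times Z$, and list one equation per outcome. This gives at most $|E|\,(|\Gamma|/\eps)^{4M}$ equations.

\begin{theorem}\label{thm:reduction}
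For every type $j$ and vector $b$ the following hold.
\begin{itemize}
\item \emph{Completeness:} If $(\Lambda,b)$ is solvable, then $\Opt(I(j,b))\ge1-\eps$. If $j$ is also exact, then $\Opt(I(j,b))=1$.
\item \emph{Soundness:} If $\Val(\Lambda,b)\le\delta$, then
\[
\Opt(I(j,b))\le\frac1{|S_j|}+2\eps+2\big(|G_j|\,\delta\,\eps^{-8}\big)^{1/4}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of completeness]
Let $\sigma$ and $(\lambda_u)$ witness solvability. Assign
\[
g_u(z)=z(\lambda_u)_j^{-1},\qquad f_u(x)=x(\lambda_u)_j,\qquad h_v(y)=y(\sigma(v))_j.
\]
We have $z(\lambda_u)=x(\lambda_u)\,y(\sigma(v))\,\eta(\sigma(v))\,F(b_u)^{-1}$. The left-hand side of the equation is therefore $F(b_u)_j\,\eta(\sigma(v))_j^{-1}$. Finally, $\eta(\sigma(v))_j=1$ with probability at least $1-\eps$, and always if $j$ is exact.
\end{proof}

For soundness, write $G=G_j$ and $S=S_j$. Fix an assignment and a representation $\rho\in\Irrep(G)$ of dimension $d$. Put $H_v(y)=\rho(h_v(y))$. We first extract a short list of labels from each $H_v$.

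For $\beta\in\Irrep(\Gamma^\Sigma)$, let $|\beta|_Z$ be the number of labels $\ell$ for which $\beta_\ell$ is nontrivial on $Z$. Since $Z$ is normal,
\begin{equation}\label{eq:noise}
\E_\eta\beta(\eta)=(1-\eps)^{|\beta|_Z}\,\mathrm{Id}.
\end{equation}
Call $\beta$ \emph{heavy for $v$} if $(1-\eps)^{|\beta|_Z}\|\widehat{H_v}(\beta)\|>\eps$. Let $L_v$ be the set of labels $\ell$ such that $\beta_\ell$ is nontrivial on $\Delta$ for some $\beta$ that is heavy for $v$.

Two edges $e=(v,u)$ and $e'=(v',u)$ are \emph{compatible} if some $a\in\pi_e(L_v)\cap\pi_{e'}(L_{v'})$ has $p_u(a)=b_u$. Let $\alpha_u$ be the probability that two independent uniform edges at $u$ are compatible. In expectations over $u$, the vertex $u$ is the right endpoint of a uniform edge.

\begin{lemma}\label{lem:lists}
If $\Val(\Lambda,b)\le\delta$, then $\E_u\alpha_u\le d^2\eps^{-8}\delta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:parseval}, the dimensions of the representations that are heavy for $v$ sum to at most $d\eps^{-2}$. If $\beta_\ell$ is nontrivial on $\Delta$, then it has dimension at least $2$ or is nontrivial on $Z$. At most $\log_2d_\beta\le d_\beta$ labels are of the first kind. If $\beta$ is heavy, then $(1-\eps)^{|\beta|_Z}>\eps$, so at most $\eps^{-1}\ln(1/\eps)\le\eps^{-2}-1$ labels are of the second kind. A heavy $\beta$ thus contributes at most $\eps^{-2}d_\beta$ labels, and $|L_v|\le d\eps^{-4}$.

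Give each $v$ a uniform label from $L_v$. Independently, for each $u$ choose a uniform edge $e'=(v',u)$ and a uniform $\ell'\in L_{v'}$, and label $u$ with $\pi_{e'}(\ell')$. Use an arbitrary label whenever these are undefined. If $e$ is compatible with the edge $e'$ chosen at its right endpoint, then $e$ is satisfied in $(\Lambda,b)$ with probability at least $(d\eps^{-4})^{-2}$. Hence $\delta\ge d^{-2}\eps^8\,\E_u\alpha_u$.
\end{proof}

Now fix $u$. Let $T$ be the right regular representation of $\Gamma^{R_u}$, so that $(T(x')\psi)(x)=\psi(xx')$. Define representations of $\Gamma^\Sigma$ by
\[
T_e(y)=T(y\circ\kappa_e)\quad(e\text{ an edge at }u),\qquad T_u(y)=T(y\circ\kappa_u).
\]
Set $y\circ\pi_e$ equal to $1$ wherever $\pi_e$ is undefined. Then~\eqref{eq:star} gives
\begin{equation}\label{eq:common}
T_u(y)=T_e(y\circ\pi_e)\qquad\text{for every edge $e$ at $u$.}
\end{equation}
For $e=(v,u)$, let $P_e$ be the orthogonal projection onto the sum of those isotypic components of $T_e$ whose representations are heavy for $v$. It commutes with $T_e$, and hence with $T_u$.

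We work in the space of functions $\psi\colon\Gamma^{R_u}\to\mathbb C^{d\times d}$, with $\|\psi\|^2=\E_x\|\psi(x)\|_{HS}^2$. Here $A\otimes T(x')$ sends $\psi$ to the function $x\mapsto A\,\psi(xx')$, and $P_e$ acts entrywise. For $r\in S$ put $\xi(r)=\rho(r)^{-1}-\E_{r'\in S}\rho(r')^{-1}$, and define
\[
C_e=\E_{y,\eta}\big[H_v(y)\otimes T_e(y\eta)\big],\qquad
Q_u=\E_F\big[\xi(F(b_u)_j)\otimes T_u\big((F\circ p_u)^{-1}\big)\big].
\]
Clearly $\|C_e\|\le1$ and $\|Q_u\|\le2$. By~\eqref{eq:noise}, on the $\beta$-isotypic component the operator $C_e$ is a direct sum of copies of $(1-\eps)^{|\beta|_Z}\widehat{H_v}(\beta)$. Therefore
\begin{equation}\label{eq:light}
\|C_e(\mathrm{Id}-P_e)\|\le\eps.
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{lem:orth}
If the edges $e=(v,u)$ and $e'=(v',u)$ are not compatible, then $P_eP_{e'}Q_u=0$.
\end{lemma}
\begin{proof}
Take $a\in p_u^{-1}(b_u)$, and let $t\in\Delta^\Sigma$ be trivial outside the coordinate $a$. By assumption, $a\notin\pi_e(L_v)$ or $a\notin\pi_{e'}(L_{v'})$. In the first case $t\circ\pi_e$ takes values in $\Delta$ and is trivial on $L_v$. So $\beta(t\circ\pi_e)=\mathrm{Id}$ for every $\beta$ that is heavy for $v$, and~\eqref{eq:common} gives $P_eT_u(t)=P_e$. In the second case, likewise, $P_{e'}T_u(t)=P_{e'}$. Since $T_u(t)$ commutes with both projections, in either case
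\[
P_eP_{e'}T_u(t)=P_eP_{e'}.
\]
By taking products, this identity extends to every $t\in\Delta^\Sigma$ supported on $p_u^{-1}(b_u)$.

The set $\mathbf S$ lies in one coset of $\Delta$. Changing the single value $F(b_u)$ therefore multiplies $(F\circ p_u)^{-1}$ on the left by such a $t$. It follows that $P_eP_{e'}T_u((F\circ p_u)^{-1})$ does not depend on $F(b_u)$. The value $F(b_u)$ is independent of the other values of $F$, and $\xi(F(b_u)_j)$ has mean zero. Averaging over $F(b_u)$ first proves the lemma.
\end{proof}

\begin{lemma}\label{lem:norm}
With $e$ uniform among the edges at $u$, we have $\|\E_eC_eQ_u\|\le2\eps+2\alpha_u^{1/4}$.
\end{lemma}
\begin{proof}
Let $\psi$ be a unit vector. Put $\psi'=Q_u\psi$ and $\bar P=\E_eP_e$, and note that $\|\psi'\|\le2$. By Lemma~\ref{lem:orth},
\[
\|\bar P\psi'\|^2=\E_{e,e'}\langle\psi',P_eP_{e'}\psi'\rangle\le4\alpha_u.
\]
Consequently $\E_e\|P_e\psi'\|^2=\langle\psi',\bar P\psi'\rangle\le4\alpha_u^{1/2}$. Now~\eqref{eq:light} and Cauchy--Schwarz give
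\[
\|\E_eC_e\psi'\|\le2\eps+\E_e\|P_e\psi'\|\le2\eps+2\alpha_u^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of soundness in Theorem~\ref{thm:reduction}]
For a random equation, let $w=g_u(z)f_u(x)h_v(y)$ and $r=F(b_u)_j$. Let $r'\in S$ be uniform and independent of everything else, so that $\Pr[w=r']\le1/|S|$. By~\eqref{eq:delta},
\begin{equation}\label{eq:expand}
\Pr[w=r]-\Pr[w=r']=\frac1{|G|}\sum_{\rho\in\Irrep(G)}d_\rho\,\E\tr\big(\rho(w)\xi_\rho(r)\big),
\end{equation}
where $\xi_\rho$ is the function $\xi$ defined above for $\rho$.

Fix $\rho$ and $u$, and put $\psi(z)=\rho(g_u(z))$. The definition of $z$ shows that
\[
(C_eQ_u\psi)(x)=\E_{y,\eta,F}\big[H_v(y)\,\xi(r)\,\psi(z)\big].
\]
By cyclicity of the trace, the expectation in~\eqref{eq:expand} conditioned on $u$ equals
\[
\E_x\tr\Big(\rho(f_u(x))\,\big(\E_eC_eQ_u\psi\big)(x)\Big).
\]
Both $\rho\circ f_u$ and $\psi$ have norm $\sqrt{d_\rho}$. By Cauchy--Schwarz and Lemma~\ref{lem:norm}, this quantity has absolute value at most $d_\rho(2\eps+2\alpha_u^{1/4})$. Average over $u$, using concavity, Lemma~\ref{lem:lists} and $d_\rho^2\le|G|$. We obtain
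\[
\big|\E\tr(\rho(w)\xi_\rho(r))\big|\le d_\rho\Big(2\eps+2\big(|G|\delta\eps^{-8}\big)^{1/4}\Big).
\]
Substituting into~\eqref{eq:expand} and using $\sum_\rho d_\rho^2=|G|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the integer part of the bound on $|G|$ in the theorem; we may assume $q\ge2$. Run the reduction with noise rate $\eps_0=1/\lceil4/\eps\rceil$, which lies in $[\eps/5,\eps/4]$. If the star games have error at most $\eps_0^{13}$, the soundness in Theorem~\ref{thm:reduction} is at most $1/|S|+4\eps_0\le1/|S|+\eps$. It remains to choose the games and bound the size.

For (a), use Proposition~\ref{prop:games}(i). The quantities $|\Gamma|$, $M$ and $\eps_0$ are constants.

For (b), use Proposition~\ref{prop:games}(ii) with $\delta=(\log\log n)^{-c_1}$. Choose the absolute constant $c_1>0$ so that the width is at most $\exp(\sqrt{\log\log n})$. After $k$ repetitions there are $n^{k+o(1)}$ edges, the width is at most $\sqrt{\log n}$, and the error is at most $(\log\log n)^{-c_1k/5}$, for all large $n$. This error is at most $\eps_0^{13}$ if $c\le c_1/70$.

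For (c), use Proposition~\ref{prop:games}(ii) with $\delta=1/64$, which gives a constant width $M_0$. Repeat $k=\lfloor\log\log n/(2\log M_0)\rfloor$ times. There are $n^{O(\log\log n)}$ edges, the width is at most $\sqrt{\log n}$, and the error is at most $2^{-k}=(\log n)^{-\Omega(1)}$. Again this suffices if $c$ is small.

In (b) and (c), the bound $q\le(\log\log n)^{1/3}$ gives $\log(|\Gamma|/\eps_0)=(\log n)^{o(1)}$. Each edge thus contributes at most $(|\Gamma|/\eps_0)^{4\sqrt{\log n}}=n^{o(1)}$ equations. Listing the types, the equations and their right-hand sides takes time polynomial in $n$ and the size of the output.
\end{proof}

\section{Max-3-Lin with Factor Graphs of Bounded Degree}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}, part 1]
Start with the graph of Theorem~\ref{thm:main}(b) for $k=1$. Let it have $m$ equations; by repeating all of them we may assume $m\ge n$. Put $K=\lceil\log_2n\rceil$ and repeat each equation $KD$ times, which gives $m'=KDm$ equations.

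Replace each variable $x$ of original degree $d_x$ by $Kd_x$ copies, each with $D$ slots. Match the $KDd_x$ occurrences of $x$ to these slots by a uniformly random bijection, independently for different $x$. The new graph is $D$-regular and has $3m'/D$ variables. Every equation keeps the right-hand side of its original, so completeness is unchanged.

Fix a nontrivial group $G$, right-hand sides with original optimum at most $s$, and an assignment to the copies. The three occurrences in any equation go to independent uniform copies. The expected satisfied fraction thus equals that of the original instance when each variable takes the value of a random copy, and this is at most $s$.

Exchanging two occurrences of a variable affects at most two equations. Revealing the $3m'$ occurrences one at a time therefore gives a martingale with steps at most $2$. Put $\tau=10\sqrt{\ln|G|/D}$. By Azuma's inequality, the satisfied fraction exceeds $s+\tau$ with probability at most
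\[
\exp(-\tau^2m'/24)\le|G|^{-4m'/D}.
\]
A union bound over the $|G|^{3m'/D}$ assignments leaves a failure probability of at most $|G|^{-m'/D}\le2^{-Kn}$. This survives a further union bound over the $2^n$ formulas and the $n^{o(1)}$ types.

Finally, consider an equation whose first variable was $x$. At most $KDd_x$ other equations had the same three original variables. Each receives the same three copies with probability at most $1/(K^3d_x)$. So the expected fraction of equations that share their variable set with another is at most $D/K^2$. With probability $1-o(1)$ this fraction is at most $1/K$. Deleting these equations makes the graph simple, preserves satisfiability, and changes every value by $o(1)$. Taking $S=G$ and $S=[G,G]$ proves the claim. The random choices are the advice of the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}, part 2]
We first give each variable $i$ a domain $A_i$ of size $q\ge2$. In general take $A_i=G$. For a satisfiable instance over a non-abelian group, solve the system in the abelian group $G/[G,G]$ in polynomial time~\cite{GR02}, and let $A_i$ be the coset assigned to $i$. In both cases, any values of two variables of an equation, taken from their domains, extend to a solution in exactly one way within the third domain.

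Let there be $m$ equations. For real functions $\mu_i$ on $A_i$, each with sum zero, define
\[
\Theta(\mu)=\frac1m\sum_{\text{equations }x_ix_jx_k=g}\ \ \sum_{abc=g}\mu_i(a)\mu_j(b)\mu_k(c).
\]
Suppose that each $1/q+\mu_i$ is nonnegative. Sampling the variables independently from these distributions satisfies an expected fraction $1/q+\Theta(\mu)$, because the terms with one or two factors $\mu$ vanish by unique extension.

Put each variable independently and uniformly into one of three classes $X_1,X_2,X_3$. Call an equation \emph{split} if it has a variable in each class; this has probability $2/9$. Assign uniform values to $X_1\cup X_2$. Suppose that $i\in X_3$ lies in $n_i$ split equations. For $a\in A_i$, let $W_i(a)$ be the number of them satisfied when $i$ takes the value $a$, minus $n_i/q$.

For fixed $a$, the quantity $W_i(a)$ is a sum of $n_i$ terms bounded by $1$. Since the graph is simple, they are indexed by distinct pairs in $X_1\times X_2$. Each term has mean zero conditioned on either variable of its pair. Hence $\E W_i(a)^2=n_i(q-1)/q^2$.

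A product of four terms has nonzero mean only if every variable in it appears at least twice. In that case two of the four pairs cover all these variables, and at most four pairs can be formed from them. Hence $\E W_i(a)^4\le4^4n_i^2$. H\"older's inequality now gives $\E|W_i(a)|=\Omega_q(\sqrt{n_i})$. Since $W_i(a)$ has mean zero and $\sum_aW_i(a)=0$,
\[
\E\max_aW_i(a)\ge\Omega_q(\sqrt{n_i})\ge\Omega_q(n_i/\sqrt D).
\]

Give each $i\in X_3$ a maximizing value. For every variable $i$, let $\mu_i$ be the indicator of its value minus $1/q$. The part $\Theta_0$ of $\Theta(\mu)$ that comes from split equations equals $m^{-1}\sum_{i\in X_3}\max_aW_i(a)$. Its expectation is $\Omega_q(1/\sqrt D)$.

For $s\in\{\pm1\}^3$, obtain $\mu^s$ by multiplying the functions in class $X_t$ by $s_t$. Since $\Theta$ is homogeneous of degree three,
\[
\Theta_0=\E_s\big[s_1s_2s_3\,\Theta(\mu^s)\big]=\E_s\Theta(s_1s_2s_3\,\mu^s).
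\]
So one of the eight sign patterns has $\Theta(\mu^s)\ge\Theta_0$, and we find it by trying all of them. The functions $1/q+\mu^s_i/q$ are probability distributions. Sampling from them satisfies an expected fraction at least $1/q+\Theta_0/q^3$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:games}}\label{app:games}

We first build left-pinned games that depend only on $n$. In each, the pin vector computed from $\varphi$ gives value $1$ if $\varphi$ is satisfiable and value $O(\delta)$ otherwise. We then convert them to star games. Constant factors in $\delta$ are absorbed by rescaling.

Let $\Enc\colon\{0,1\}^n\to A^m$, with $n\le m=O(n)$, be an explicit code with encoding circuits of linear size. We can take $A=\{0,1\}$ and constant relative distance~\cite{Spi96}. With a larger constant alphabet $A$, we can take any constant relative distance below $1$~\cite{ABNNR92}.

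Let $C_n$ be a circuit that accepts $(X,\varphi',\omega)\in A^m\times\{0,1\}^n\times\{0,1\}^n$ exactly when $X=\Enc(\varphi')$ and the assignment $\omega$ satisfies the formula $\varphi'$. Using a sorting network to match literals with their values, we can construct $C_n$ with size $n(\log n)^{O(1)}$.

\subsection{Left-Pinned Games of Quasi-Linear Size}

We use the two-query decodable PCP of~\cite{GMWZ25}, in its label-cover form.

\begin{theorem}[\cite{GMWZ25}]\label{thm:gmwz}
For every $\delta>0$ there is an $L$ such that the following holds for every finite alphabet $\Sigma_0$. From a circuit $C\colon\Sigma_0^m\to\{0,1\}$ of size $s$ one can construct in polynomial time a game, distributions $\mu_1,\dots,\mu_m$ on its edges, and maps $D_{i,v}\colon\Sigma\to\Sigma_0$ for $i\in[m]$ and $v\in V$. The game has $s(\log s)^{O(1)}$ edges and $|\Sigma|=O(1)$, with constants depending on $\delta$ and $\Sigma_0$. For uniform $i$ and $e=(v,u)\sim\mu_i$:
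\begin{enumerate}
\item For each $w\in C^{-1}(1)$ there is a labeling $\sigma$ such that, with probability $1$, the edge $e$ is satisfied and $D_{i,v}(\sigma(v))=w_i$.
\item For each labeling $\sigma$ there is a list of at most $L$ words in $C^{-1}(1)$ such that, with probability at most $\delta$, the edge $e$ is satisfied and $D_{i,v}(\sigma(v))\ne w_i$ for every $w$ in the list.
\end{enumerate}
\end{theorem}

Choose $\Enc$ with relative distance at least $1-\delta/L$. Apply the theorem to $C_n$, writing its input as a word of length $m$ over $\Sigma_0=A\times\{0,1\}^2$.

For $v\in V$, consider the indices $i$ for which $\mu_i$ gives positive weight to an edge at $v$. Let $p_v(\ell)$ list the $A$-components of $D_{i,v}(\ell)$ over these indices, and let $b_v$ list the corresponding symbols $\Enc(\varphi)_i$. If $\varphi$ is satisfiable, property 1 gives value $1$.

Suppose that $\varphi$ is unsatisfiable. If $e$ is satisfied and its pin holds, then either the event in property 2 occurs, or $\Enc(\varphi)_i=\Enc(\varphi')_i$ for one of at most $L$ satisfiable formulas $\varphi'$. The total probability is at most $2\delta$.

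To remove the weights, let $\mu=\E_i\mu_i$ and take $\lfloor2|E|\mu(e)\rfloor$ copies of each edge $e$. There are between $|E|$ and $2|E|$ copies in total, so the weight of each edge at most doubles. The value for unsatisfiable $\varphi$ is then at most $4\delta$.

\subsection{Left-Pinned Games with Sub-Constant Error}

Here we use an assignment tester and a bipartite locally decode/reject code. We state the second only in the range that we need.

\begin{theorem}[\cite{Din07,BS08}]\label{thm:tester}
From a Boolean circuit $C$ of size $s$ one can construct in polynomial time $s(\log s)^{O(1)}$ Boolean constraints of constant arity, on the inputs of $C$ and on auxiliary variables, with the following properties. Every accepted input extends to an assignment that satisfies all the constraints. Every assignment whose input part has relative distance $\gamma$ from the accepted inputs violates an $\Omega(\gamma)$ fraction of them.
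\end{theorem}

\begin{theorem}[\cite{MR10}]\label{thm:mr}
Let $k,1/\delta\le\log\log m_0$. From a list of $m_1$ tuples in $[m_0]^k$ one can construct in polynomial time a projection game with $(m_0+m_1)\,m_0^{o(1)}$ edges and $\log|\Sigma|\le(k/\delta)^{O(1)}$. Each edge $e$ carries a tuple $\tau_e$, with all entries of the list used equally often, and a map $D_e\colon\Sigma\to\{0,1\}^k$. Moreover:
\begin{enumerate}
\item For each $w\in\{0,1\}^{m_0}$, some labeling $\sigma$ satisfies every edge $e=(v,u)$ and has $D_e(\sigma(v))=w|_{\tau_e}$ on every edge.
\item For each labeling $\sigma$ there is a list of at most $L=(k/\delta)^{O(1)}$ words such that at most a $\delta$ fraction of the edges $e=(v,u)$ are satisfied and have $D_e(\sigma(v))\ne w|_{\tau_e}$ for every $w$ in the list.
\end{enumerate}
\end{theorem}

Take $\Enc$ binary and apply Theorem~\ref{thm:tester} to $C_n$. If $\varphi$ is unsatisfiable, every assignment with $X=\Enc(\varphi)$ has its input part at constant relative distance from the accepted inputs. It therefore violates a constant fraction of the constraints.

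Put a constant-degree expander on the constraints and list its walks of length $t$. A set that misses a constant fraction of the constraints contains only a $2^{-\Omega(t)}$ fraction of the walks~\cite{HLW06}. Each walk gives a tuple of $k=O(t)$ variables. Choose $t=O(\log(1/\delta))$ so that $L\,2^{-\Omega(t)}\le\delta$, and apply Theorem~\ref{thm:mr} to these tuples. The game has $n^{1+o(1)}$ edges and $\log|\Sigma|\le\delta^{-O(1)}$.

Make $\pi_e(\ell)$ undefined whenever $D_e(\ell)$ violates a constraint on the walk of $e$. Let $p_v(\ell)$ list, over all edges $e$ at $v$, the values that $D_e(\ell)$ gives to variables of $X$. Let $b_v$ list the corresponding bits of $\Enc(\varphi)$. If $\varphi$ is satisfiable, the value is $1$.

Suppose that $\varphi$ is unsatisfiable. Fix a labeling and a word $w$ in its list, and obtain $w'$ from $w$ by overwriting $X$ with $\Enc(\varphi)$. If an edge $e$ is satisfied, its pin holds and it decodes to $w|_{\tau_e}$, then $w'$ agrees with $w$ on $\tau_e$. Thus $w'$ satisfies every constraint on the walk of $e$. This happens for at most a $\delta/L$ fraction of the edges. Summing over the list bounds the value by $2\delta$.

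\subsection{From Left-Pinned Games to Star Games}

The two operations below come from~\cite{MR10,DH13}. We check that they respect pins.

\paragraph{Degree reduction.}
Suppose that on each edge a left label is related to at most $t$ right labels. Given $\gamma>0$, put on the set $E_u$ of edges at each $u\in U$ an explicit $D$-regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $\gamma$. We may take the same $D=\gamma^{-O(1)}$ for all $u$~\cite{HLW06}.

Replace $u$ by copies $(u,e)$, one for each $e\in E_u$. For each neighbor $e'=(v',u)$ of $e$ in this multigraph, join $v'$ to $(u,e)$ with the relation $\Phi_{e'}$. Left vertices keep their pins, and copies inherit those of $u$. The new game has $D|E|$ edges and right degree $D$. It does not depend on $b$, and value $1$ is preserved.

Fix $b$, a labeling of the new game, and $u$. Let $x_a$ be the fraction of copies of $u$ with label $a$. Let $y_a$ be the fraction of $E_u$ that would be satisfied, pins included, if $u$ had label $a$. Then $\sum_ax_a=1$ and $\sum_ay_a\le t$. By the expander mixing lemma, the fraction of satisfied edges at the copies of $u$ is at most
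\[
\sum_a\big(x_ay_a+\gamma\sqrt{x_ay_a}\big)\le\max_ay_a+\gamma\sqrt t.
\]
So the value increases by at most $\gamma\sqrt t$.

\paragraph{Exchanging sides.}
For a game of right degree $D$, define
\begin{equation}\label{eq:balls}
R_u=\big\{(a,(\ell_e)_{e\in E_u}):(\ell_e,a)\in\Phi_e\text{ for all }e\in E_u\big\}\subseteq\Sigma^{D+1}.
\end{equation}
Let $\kappa_u$ and $\kappa_e$ return $a$ and $\ell_e$, respectively.

If the game is left-pinned, form a new game on the same edges with $U$ on the left and $V$ on the right. Its alphabet is $\Sigma^{D+1}$, with $\Sigma$ identified with a subset. Its projections are the maps $\kappa_e$, undefined outside $R_u$. Keeping the pins on $V$ makes it a right-pinned projection game.

Value $1$ is preserved, by giving $u$ the labels of itself and its neighbors. Conversely, applying $\kappa_u$ to the label of each $u$ turns a labeling of the new game into a labeling of the old one that satisfies at least the same edges, pins included. So the value does not increase.

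\paragraph{Conclusion.}
Start with either left-pinned game. Reduce the right degree to $D$, using $\gamma=\delta/\sqrt{|\Sigma|}$ for the quasi-linear game and $\gamma=\delta$ for the second game, where $t=1$. Exchange sides. Reduce the right degree again, to $D'$, using $\gamma=\delta$ and $t=1$. The result is a right-pinned projection game whose value for unsatisfiable $\varphi$ is $O(\delta)$.

Equip it with its own sets and maps~\eqref{eq:balls}. These satisfy~\eqref{eq:star} by definition, and a labeling of value $1$ witnesses solvability. The number of edges has grown by the factor $DD'$. In terms of the initial alphabet $\Sigma$, the width is at most $|\Sigma|^{(D+1)(D'+1)}+1$. For the first game all these quantities are constants. For the second, $D$, $D'$ and $\log|\Sigma|$ are $\delta^{-O(1)}$. This proves both parts of Proposition~\ref{prop:games}. \qed

\end{document}
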